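\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}{Lemma}[section]

\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Sharp Lyapunov exponents and the scaling limit\\ for a moving catalyst on $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L_t$ be the collision local time of two independent centered random walks $X$ and $Y$ on $\Z^2$ with finite
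variance. The almost sure growth rate of $\E[e^{\gamma L_t}|Y]$ is the free energy of the random walk pinning model
and the quenched Lyapunov exponent of the parabolic Anderson model with one moving catalyst. It was known to be
positive for all $\gamma>0$. We prove that as $\gamma\downarrow0$ its ratio to the annealed rate converges to a
universal constant in $(0,1)$. The corresponding ratio for the $p$-th moment also converges, and its limit grows like
a power of $p$ that varies continuously with the jump rates. The proof constructs the weak coupling limit of the
model, a heat equation with a point catalyst carried by a planar Brownian motion. We also show that the quenched
exponential law of G\"artner and Sun describes the tail of $L_t$ up to the level $o(\log^2t)$, and fails at the level
$\log^2t$.
\end{abstract}

\section{Introduction}

Two independent planar random walks spend a time of order $\log t$ together before time $t$, and since Erd\H{o}s and
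Taylor \cite{ET60} this time has been known to be asymptotically exponential. Throughout, $X$ and $Y$ are independent
irreducible continuous time random walks on $\Z^2$, started at the origin, with zero mean and finite variance. Let $A$
and $B$ be the covariance matrices of $X_1$ and $Y_1$, and put
\[
L_t=\int_0^t1_{\{X_s=Y_s\}}ds,\qquad q_t=\P(X_t=Y_t),\qquad \ell_t=\int_0^\infty e^{-s/t}q_s\,ds,\qquad
\alpha=\frac1{2\pi\sqrt{\det(A+B)}}.
\]
By the local central limit theorem, $q_t\sim\alpha/t$ and $\ell_t\sim\alpha\log t$. We write $\P^X$ and $\E^X$ when
only $X$ is averaged and $Y$ is frozen. G\"artner and Sun \cite{GS09} found that freezing $Y$ does not change the limit
law.

\begin{teo}\label{T:GS}{\bf[G\"artner--Sun]}
For almost every $Y$, the law of $L_t/\ell_t$ under $\P^X$ tends to the exponential law of mean $1$ as $t\to\infty$.
\end{teo}

Their aim was to understand the partition function $Z_t=\E^X[e^{\gamma L_t}]$ of the random walk pinning model, and
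the parabolic Anderson model with a moving catalyst,
\begin{equation}\label{PAM}
\partial_tu(t,x)={\cal L}u(t,x)+\gamma\,1_{\{Y_t=x\}}u(t,x),\qquad u(0,\cdot)=1,
\end{equation}
where ${\cal L}$ is the generator of $-X$. With $\|V\|_p=\E[|V|^p]^{1/p}$, the Lyapunov exponents are
\begin{equation}\label{lyap}
\lambda_0(\gamma)=\lim_{t\to\infty}\frac1t\log Z_t,\qquad\quad
\lambda_p(\gamma)=\lim_{t\to\infty}\frac1t\log\|Z_t\|_p\quad(p>0).
\end{equation}
For simple random walks, the first limit exists a.s.\ and is also the growth rate of $u(t,0)$ \cite{BS10}, and the
numbers $p\lambda_p$, $p\in\N$, are the annealed exponents of \cite{GH06}. Our proofs control both the upper and the
lower limits in (\ref{lyap}), so in general either may be taken as the definition.

The first moment is explicit. Renewal theory gives $\lambda_1(\gamma)=1/T$, where $T$ solves $\gamma\ell_T=1$. The
quenched exponent is much less accessible. Birkner and Sun \cite{BS10} deduced from Theorem \ref{T:GS} that
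$\lambda_0(\gamma)>0$ for all $\gamma>0$. To our knowledge, $0<\lambda_0\le\lambda_1$ is all that has been established
about its size for small $\gamma$. The difficulty is that $e^{\gamma L_T}=e^{L_T/\ell_T}$ just fails to be integrable
under the limit law in Theorem \ref{T:GS}. The paths that matter have $L_T$ of order $\log^2T$, and about these
Theorem \ref{T:GS} says nothing. Our main result determines the asymptotics of all the exponents.

\begin{teo}\label{T:lyap}{\bf[Sharp asymptotics]}
For every $p\ge0$ there is a constant $\Lambda_p\in(0,\infty)$, depending only on $p$, $A$ and $B$, such that
\[
\lim_{\gamma\downarrow0}\frac{\lambda_p(\gamma)}{\lambda_1(\gamma)}=\Lambda_p .
\]
Moreover, $\Lambda_p<1$ for $0\le p<1$, and $p\mapsto\Lambda_p$ is strictly increasing on $[1,\infty)$.
\end{teo}
{\bf Remark.} For simple random walks $X$ and $Y$ with jump rates $\kappa$ and $\rho$, the classical expansion of the
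lattice Green function reads $\pi(\kappa+\rho)\ell_t=\log(8(\kappa+\rho)t)+o(1)$. Hence
\[
\lambda_0(\gamma)\sim8\Lambda_0\,(\kappa+\rho)\,e^{-\pi(\kappa+\rho)/\gamma},\qquad 0<\Lambda_0<1,
\]
and by a time change $\Lambda_0$ depends only on $\rho/\kappa$. Thus the disorder always lowers the prefactor, and it
never does more than that, however fast the catalyst moves. The proof also gives the easier analogue on $\Z$, which
was conjectured by Berger and Lacoin \cite{BL11}; see the end of Section \ref{S4}.

\begin{teo}\label{T:high}{\bf[High moments]}
We have
\[
\lim_{p\to\infty}\frac{\log\Lambda_p}{\log p}=\sqrt{\frac{\det(A+B)}{\det A}}-1 .
\]
In particular, $\Lambda_p=p^{\rho/\kappa+o(1)}$ for simple random walks.
\end{teo}

The constants $\Lambda_p$ are the Lyapunov exponents of a continuum model. Let $W$ be a planar Brownian motion with
covariance $B$ on a probability space $\Omega$, and let $g_t$ be the centered Gaussian density with covariance $tA$.
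Define a measure on $[0,\infty)$ and, for $\delta>0$, a random operator by
\[
R(dt)=\frac1\alpha\Big(\int_0^\infty\frac{t^{a-1}}{\Gamma(a)}\,da\Big)dt,\qquad
(D^\delta f)(t)=\int_0^{(t-\delta)_+}f(s)\Big(g_{t-s}(W_t-W_s)-\frac\alpha{t-s}\Big)ds .
\]
On any bounded time interval, the equation $f_\delta=R*(1+D^\delta f_\delta)$ is solved by finitely many iterations.

\begin{teo}\label{T:limit}{\bf[Scaling limit]}
As $\delta=2^{-n}\downarrow0$, $f_\delta$ converges in $L^p(\Omega\times[0,t])$, for all $p,t<\infty$, to a process
$f\ge0$ adapted to $W$. Let $\gamma\downarrow0$ and $T=1/\lambda_1(\gamma)$. Then, jointly with the convergence of
$T^{-1/2}Y_{T\cdot}$ to $W$, the solution of $(\ref{PAM})$ satisfies
\[
u\big(Tt,\lfloor\sqrt Tx\rfloor\big)\ \longrightarrow\ 1+\int_0^tf(s)\,g_{t-s}(x-W_s)\,ds,\qquad t>0,\ x\in\R^2,
\]
in the sense of finite dimensional distributions.
\end{teo}

The same construction shows how far into the tail Theorem \ref{T:GS} remains true.

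\begin{teo}\label{T:tail}{\bf[Range of the quenched exponential law]}
Let $x_t\ge0$ and $x_t/(\alpha\log^2t)\to a\in[0,\infty)$. Then $e^{x_t/\ell_t}\,\P^X(L_t>x_t)$ converges in
distribution to a random variable $V_a$ of mean $1/\Gamma(1+a)$, whose law depends only on $a$, $A$ and $B$. We have
$V_0=1$, while $V_a$ is not constant if $a>0$.
\end{teo}
{\bf Remark.} The quenched and the averaged tails are therefore equivalent when $x_t=o(\log^2t)$, and not when
$a>0$. The equivalence holds in probability; we do not claim it almost surely. The scale $\log^2t$ is that of the
thick points of a planar walk, and our limit can be viewed as a relative of the measures on thick points in
\cite{BBK94,J20}, in which the point is allowed to diffuse.
\bigskip

Work on this model after \cite{GS09} has mostly concerned transient walks. In dimensions $d\ge3$ the quenched and
annealed critical points differ \cite{BS10,BT10,BS11}, and the transition is at least of second order \cite{BL11}. The
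closest results to Theorem \ref{T:lyap} are those of Berger and Lacoin \cite{BL25} for transient walks on $\Z$ in the
domain of attraction of a stable law of index in $(2/3,1)$. For a sufficiently slow catalyst, they show that the ratio
of the quenched and annealed free energies stays away from $0$ and $1$ near criticality. Integer moments at fixed
$\gamma$, and intermittency, were studied in \cite{GH06,CGM12}.

The measure $R$ is familiar from the static point interaction in the plane \cite{ABD95} and from the critical window of
planar directed polymers \cite{CSZ19,CSZ23}. For the latter, the moment Lyapunov exponents grow at least exponentially
in $p$ (see \cite{LW26} and the references there), in contrast with Theorem \ref{T:high}. Volterra equations for point
sources on smooth paths in $\R^3$ appear in \cite{DFT98}, and the subtraction of the mean in $D^\delta$ goes back to
Varadhan \cite{V69}.

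Along a Brownian path, this subtraction does not make $D^\delta f$ converge as a function, because every dyadic time
scale contributes a fluctuation of order one. The new ingredient is Lemma \ref{L:key}. For adapted $f$, the
fluctuations from different scales occupy different frequencies, and $R$ damps the $j$-th of them by a factor $1/j$.
Since $\sum j^{-2}<\infty$, this gives a contraction in every $L^p$, with no smallness assumption on $B$.
\bigskip

Our formula for $\Lambda_0$ is a limit, and we have no closed expression for it.
\medskip

\noindent{\bf Open Problem:} For simple random walks, how does $\Lambda_0$ behave as $\rho/\kappa\to\infty$? Is
$p\mapsto\Lambda_p$ strictly increasing on $[0,1]$ as well?

\section{Preliminary Lemmas}

We first rescale the model, then state three lemmas and prove them. Constants $c,C\in(0,\infty)$ may depend on the
walks and on parameters held fixed, but never on the scale $T$.

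For $1\le T<\infty$, put $Y^T_t=T^{-1/2}Y_{Tt}$, and $P_r(x)=T\,\P(X_{Tr}=\sqrt Tx)$ for $x\in T^{-1/2}\Z^2$. For
$T=\infty$, put $Y^\infty=W$ and $P_r=g_r$. In both cases, let
\[
K(s,t)=P_{t-s}(Y^T_t-Y^T_s),\qquad k(r)=\E K(0,r),\qquad D(s,t)=K(s,t)-k(t-s).
\]
Thus $k(r)=Tq_{Tr}$ if $T<\infty$, and $k(r)=\alpha/r$ if $T=\infty$. We add a superscript $T$ only when it is needed.
Kernels act on functions by $(Kf)(t)=\int_0^tf(s)K(s,t)ds$. For $T<\infty$ and any complex $\gamma$, expanding the
exponential gives
\begin{equation}\label{expand}
Z_{Tt}=\sum_{n\ge0}\gamma^n\int_{0=t_0<t_1<\dots<t_n<t}\ \prod_{i=1}^nK(t_{i-1},t_i)\,dt_1\cdots dt_n .
\end{equation}

We parametrize $\gamma\ne0$ by $1/\gamma=\ell_T+\zeta$, so that $\zeta=0$ means $T=1/\lambda_1(\gamma)$. Define
measures on $[0,\infty)$ by
\[
R_\zeta=\sum_{n\ge0}\gamma^{n+1}k^{*n}\quad(T<\infty),\qquad
R_\zeta(dt)=\frac1\alpha\Big(\int_0^\infty e^{-\zeta a/\alpha}\frac{t^{a-1}}{\Gamma(a)}\,da\Big)dt\quad(T=\infty),
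\]
where $k^{*0}$ is the unit mass at $0$. For large $\Re z$, the Laplace transform of $R_\zeta$ is $1/(F(z)+\zeta)$, where
\[
F(z)=\int_0^\infty(e^{-r}-e^{-zr})k(r)\,dr,\qquad F^\infty(z)=\alpha\log z .
\]
By Laplace's method, $R_0^\infty[0,t]=\alpha^{-1}\int_0^\infty t^a\,\Gamma(1+a)^{-1}da$ satisfies
\begin{equation}\label{nu}
R_0^\infty[0,t]\sim\frac1{\alpha\log(1/t)}\quad(t\downarrow0),\qquad\quad R_0^\infty[0,t]\sim\frac{e^t}\alpha\quad(t\to\infty).
\end{equation}

\begin{lem}\label{L:kernel}
Let $T\in[1,\infty]$ and $\tilde r=r+1/T$. Then
\begin{equation}\label{upperP}
P_r(x)\le\frac C{\tilde r+|x|^2},\qquad|P_r(x)-P_r(y)|\le\frac{C|x-y|}{\tilde r^{3/2}},\qquad
|\partial_rP_r(x)|\le\frac C{\tilde r^2},\qquad k(r)\ge\frac c{\tilde r}.
\end{equation}
In particular $K(s,t)\le Ck(t-s)$. For $r\ge1$,
\begin{equation}\label{lowerP}
P_r(x)\ge c\,r^{-1}e^{-C|x|^2/r}.
\end{equation}
As $T\to\infty$, $r|P_r(x)-g_r(x)|\to0$ and $rk(r)\to\alpha$, uniformly in $x$ and $r\ge\delta$, for each $\delta>0$.
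Finally, with $\Sigma=(A^{-1}+B^{-1})^{-1}$, we have for $r>0$ and $\eta\in\R^2$
\begin{equation}\label{bridge}
\lim_{T\to\infty}\E\big[K(0,r)e^{i\eta\cdot Y^T_r}\big]=\frac\alpha r\,e^{-r\,\eta\cdot\Sigma\eta/2}.
\end{equation}
\end{lem}

\begin{lem}\label{L:renewal}
For $\Re z\ge1$ and $T\in[1,\infty]$,
\begin{equation}\label{Fbounds}
|F'(z)|\le C/|z|,\qquad|F(z)-F(|z|)|\le C,\qquad F(|z|)\ge c\log(|z|\wedge T)-C,
\end{equation}
and $F^T(z)\to\alpha\log z$ as $T\to\infty$. If $\zeta_T\to\zeta\in{\mathbb C}$, then
$|R^T_{\zeta_T}|[0,t]\le Ce^{Ct}$ for all $t$ and all large $T$, and $R^T_{\zeta_T}[0,t]\to R^\infty_\zeta[0,t]$
locally uniformly in $t$.
\end{lem}

For the main estimate, let ${\cal H}_{p,\theta}$ be the Banach space of complex processes $f$ on $[0,\infty)$ that are
progressively measurable for the filtration of $Y^T$ and satisfy
\[
\|f\|_{p,\theta}^p=\int_0^\infty e^{-p\theta t}\,\E|f(t)|^p\,dt<\infty .
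\]
For $j\in\Z$, let $D_j(s,t)=D(s,t)1_{\{2^{-j-1}<t-s\le2^{-j}\}}$.

\begin{lem}\label{L:key}
Fix $p\ge2$ and $c_1>0$. Let $\theta=2^m$ with $m\ge1$ an integer, and let $T\in[\theta,\infty]$ and $b\ge0$. Suppose
that $\int e^{-\theta t}|R_\zeta|(dt)<\infty$ and that
\begin{equation}\label{hyp}
|F(z)+\zeta|\ge c_1\big(b+\log(|z|\wedge T)\big)\qquad\text{for }\Re z\ge\theta .
\end{equation}
Then, for all integers $n<n'$ and all $f\in{\cal H}_{p,\theta}$,
\begin{equation}\label{key}
\Big\|R_\zeta*\sum_{n\le j<n'}D_jf\Big\|_{p,\theta}\le\frac C{\sqrt{b+\max(m,n)}}\,\|f\|_{p,\theta},
\end{equation}
where $C$ depends only on $p$, $c_1$ and the walks. One may also take $n=-\infty$, and $n'=\infty$ if $T<\infty$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{L:kernel}.}
Write $\E e^{i\eta\cdot X_t}=e^{-t\psi_X(\eta)}$, and let $\Psi(\eta)=T\psi_X(\eta/\sqrt T)$ on the torus
$\sqrt T[-\pi,\pi]^2$. For $T=\infty$, let $\Psi(\eta)=\eta\cdot A\eta/2$ on $\R^2$. Our assumptions give
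\begin{equation}\label{symbol}
c|\eta|^2\le\Re\Psi(\eta)\le|\Psi(\eta)|\le C|\eta|^2,\qquad|\nabla\Psi(\eta)|\le C|\eta|,\qquad|\nabla^2\Psi(\eta)|\le C .
\end{equation}
We have $P_r(x)=(2\pi)^{-2}\int e^{-i\eta\cdot x-r\Psi(\eta)}d\eta$, and
$\int|\eta|^je^{-cr|\eta|^2}d\eta\le C\tilde r^{-1-j/2}$ on this domain. Two integrations by parts give
$|x|^2P_r(x)\le C$. This proves the three upper bounds in (\ref{upperP}). The lower bound on $k$ and the uniform
convergence statements follow from the local central limit theorem \cite{LL10}. Together with the central limit
theorem they yield (\ref{bridge}), since the product of the Gaussian densities with covariances $rA$ and $rB$ is
$\alpha/r$ times the Gaussian density with covariance $r\Sigma$.

It suffices to prove (\ref{lowerP}) for $T=1$. The local central limit theorem and irreducibility give
$P_r(x)\ge c/r$ for $r\ge1/2$ and $|x|\le5\sqrt r$. If $\sqrt r<|x|\le r$, let $n=\lceil|x|^2/r\rceil$, and require
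the walk to be within $2\sqrt{r/n}$ of $jx/n$ at each time $jr/n$. This gives $P_r(x)\ge c^n/r$. If $|x|>r$, follow a
shortest nearest neighbor path from $0$ to $x$, of length $n$, allowing time $s=r/n\le1$ for each step. A step has
probability at least $cs^C\ge e^{-C'/s}$, so $P_r(x)\ge e^{-C'n^2/r}$.
\qed

\noindent{\bf Proof of Lemma \ref{L:renewal}.}
Now let $\Psi$ be the rescaled exponent of $X-Y$, which also satisfies (\ref{symbol}). Then
$|z+\Psi(\eta)|\ge c|\eta|^2$, and hence $|z+\Psi(\eta)|\ge c(|z|+|\eta|^2)$. Since
$F'(z)=(2\pi)^{-2}\int(z+\Psi(\eta))^{-2}d\eta$, we obtain the first bound in (\ref{Fbounds}). Integration along a
circular arc gives the second. For the third, the integrand defining $F(|z|)$ is nonnegative, and it is at least $c/r$
for $2/(|z|\wedge T)\le r\le1$. Dominated convergence gives $F^T\to F^\infty$.

Choose a real $\zeta'<-|\zeta|$. For large $T$ we have $|R_{\zeta_T}|\le R_{\zeta'}$, and the Laplace transforms of both
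measures converge at every large real $z$. This gives the exponential bound. Now apply the continuity theorem for
Laplace transforms to the positive measures $R_{\zeta'}$, $R_{\zeta'}+\Re R_{\zeta_T}$ and
$R_{\zeta'}+\Im R_{\zeta_T}$. Their distribution functions converge, and locally uniformly so because the limits have
no atoms.
\qed

We will use two facts from Fourier analysis. Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and to $0$ outside
$[-2,2]$. Put $\chi_m(\xi)=\chi(2^{-m}\xi)$, and $\chi_l(\xi)=\chi(2^{-l}\xi)-\chi(2^{1-l}\xi)$ for $l>m$. Let
$\Pi_l$ be the Fourier multiplier on $\R$ with symbol $\chi_l$. The Littlewood--Paley inequality \cite{G14} bounds the
$L^p(\R)$ norm of $\phi$ by $C_p$ times that of $(\sum_l|\Pi_l\phi|^2)^{1/2}$, and by scaling $C_p$ does not depend on
$m$. With Minkowski's inequality it gives, for $p\ge2$ and the norm of $L^p(\Omega\times\R)$,
\begin{equation}\label{LP}
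\|\phi\|^2\le C\sum_{l\ge m}\|\Pi_l\phi\|^2 .
\end{equation}
Secondly, if a symbol $\mu$ is supported in $|\xi|\le2^{l+1}$, then the $L^1$ norm of its convolution kernel is at most
$C\sup(|\mu|+2^l|\mu'|)$. This follows from Cauchy--Schwarz with the weight $1+2^l|t|$ and Plancherel's theorem.
\bigskip

\noindent{\bf Proof of Lemma \ref{L:key}.}
Multiply $f(t)$ and $R_\zeta(dt)$ by $e^{-\theta t}$, and $D_j(s,t)$ by $e^{-\theta(t-s)}$, keeping the same names.
Extend $f$ by zero to negative times. The norm is then that of $L^p(\Omega\times\R)$, written $\|\cdot\|$, and
convolution with $R_\zeta$ has the symbol $1/(F(\theta+i\xi)+\zeta)$.

Fix $j$, and put $r=2^{-j}$, $\eps_j=\min(1,Tr)$ and $\phi=D_jf$. By (\ref{upperP}),
$|D_j|\le C\eps_jr^{-1}e^{-\theta r/2}$. Hence
\begin{equation}\label{b0}
\|\phi\|\le C\eps_je^{-\theta r/2}\|f\|.
\end{equation}
This bound justifies passing to $n=-\infty$, and to $n'=\infty$ if $T<\infty$. We next show that $\phi$ is concentrated
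on frequencies of order $1/r$.

\step{High frequencies.} Let $h\le r/2$. If $t-s$ and $t+h-s$ both lie in $(r/2,r]$, then (\ref{upperP}) and
$\E|Y^T_{t+h}-Y^T_t|^2\le Ch$ give
\[
\E|D_j(s,t+h)-D_j(s,t)|^2\le C(\eps_j/r)^2\,h/r .
\]
Here we also used that the exponential factor changes by at most $\theta he^{-\theta r/2}\le Ch/r$. The difference is
bounded by $C\eps_j/r$, so its $L^p(\Omega)$ norm is at most $C(\eps_j/r)(h/r)^{1/p}$. It is also independent of
$f(s)$. The other values of $t-s$ for which the difference is nonzero form a set of measure at most $2h$. The
inequalities of Minkowski and Young therefore give
\begin{equation}\label{b1}
\|\phi(\cdot+h)-\phi\|\le C\eps_j(h/r)^{1/p}\|f\| .
\end{equation}

\step{Low frequencies.} Let $h=Nr$ with $N\in\N$, and fix $t$. Put $\omega(s)=\int_t^{t+h}D_j(s,t')dt'$. This is a
centered function of the increments of $Y^T$ on $[s,s+r]$, and $|\omega(s)|\le C\eps_j$. We have
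\[
\int_t^{t+h}\phi(t')\,dt'=\int_{t-r}^t\ \sum_{i=0}^Nf(s+ir)\,\omega(s+ir)\,ds .
\]
Because $f$ is adapted, the summands are martingale differences for each $s$. By the inequalities of Burkholder and
H\"older, the $p$-th absolute moment of the sum is at most $C\eps_j^pN^{p/2-1}\sum_i\E|f(s+ir)|^p$. Hence
\[
\E\Big|\frac1h\int_t^{t+h}\phi\Big|^p\le C\eps_j^pN^{-p/2}\,\frac1h\int_{t-h}^{t+h}\E|f(s)|^pds ,
\]
and integration over $t$ gives
\begin{equation}\label{b2}
\Big\|\frac1h\int_\cdot^{\cdot+h}\phi\Big\|\le C\eps_j(r/h)^{1/2}\|f\| .
\end{equation}

\step{Summation over scales.} Let $l\ge m$, $h=2^{-l}$ and $J=\log_2T$. We define a symbol $\sigma$ in three cases. If
$j\ge l$, let $\sigma(\xi)=(e^{i\xi h}-1)/(i\xi h)$, the symbol of the operation in (\ref{b2}). If $j<l$ and $l>m$, let
$\sigma(\xi)=e^{i\xi h}-1$, the symbol of the operation in (\ref{b1}). If $j<l=m$, let $\sigma=1$ and use (\ref{b0}).
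In each case $|\sigma|\ge c$ and $|\sigma'|\le Ch$ on the support of $\chi_l$. By (\ref{Fbounds}) and (\ref{hyp}),
\[
\mu(\xi)=\frac{\chi_l(\xi)}{\sigma(\xi)\,(F(\theta+i\xi)+\zeta)}\qquad\text{satisfies}\qquad
|\mu|+2^l|\mu'|\le\frac C{b+l\wedge J}.
\]
It follows that
\[
\|\Pi_l(R_\zeta*D_jf)\|\le\frac{C\eps_j2^{-|l-j|/p}}{b+l\wedge J}\,\|f\|\le\frac{C\,2^{-|l-j|/(2p)}}{b+l}\,\|f\| .
\]
For the last inequality, note that if $l>J$, then $\eps_j2^{-|l-j|/(2p)}\le2^{-(l-J)/(2p)}$ and
$(b+l)/(b+J)\le1+l-J$. Summing over $n\le j<n'$ and using (\ref{LP}), we bound the square of the left side of
(\ref{key}) by
\[
C\sum_{l\ge m}\frac{2^{-(n-l)_+/p}}{(b+l)^2}\,\|f\|^2\le\frac C{b+\max(m,n)}\,\|f\|^2 .
\]
This proves the lemma. \qed

\section{Proof of Theorem \ref{T:limit}}

It is enough to take limits along an arbitrary sequence $T\to\infty$. By the theorems of Donsker and Skorokhod, we may
assume from now on that $Y^T\to W$ locally uniformly, almost surely.

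Let $\varphi$ be either $1$ or $1_{[0,1]}$. For $T<\infty$, let $f=f^T$ be the locally bounded solution of
$f=\gamma\varphi+\gamma Kf$. It exists and is unique because $K\le T$. Since $K=k+D$, the equation is equivalent to
\begin{equation}\label{volterra}
f=R_\zeta*(\varphi+Df).
\end{equation}
As $f$ is adapted, $\E[Df]=0$, and so $\E f=R_\zeta*\varphi$. For $T\le\infty$ and $\delta=2^{-n}$, let $f^T_\delta$
solve (\ref{volterra}) with $D$ replaced by $D^\delta=\sum_{j<n}D_j$. For $T=\infty$, $\zeta=0$ and $\varphi=1$, this
is the process $f_\delta$ of the introduction.

\begin{prop}\label{P:conv}
Let $1/\gamma=\ell_T+\zeta_T$ with $\zeta_T\to\zeta\in{\mathbb C}$, and put $\zeta_\infty=\zeta$. There is a process
$f^\infty$ such that $f^\infty_\delta\to f^\infty$ as $\delta\downarrow0$ and $f^T\to f^\infty$ as $T\to\infty$, both in
$L^p(\Omega\times[0,t])$ for all $p\in[2,\infty)$ and $t<\infty$. For each such $p$, $f^\infty\in{\cal H}_{p,\theta}$
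when $\theta$ is large.
\end{prop}

\noindent{\bf Proof.} Write $R$ for convolution with $R^T_{\zeta_T}$. By Lemma \ref{L:renewal}, the assumptions of
Lemma \ref{L:key} hold for large $\theta$ and all large $T\le\infty$, with $b=0$ and with $c_1$ independent of
$\theta$. We can thus fix $\theta$ so that $\|R\varphi\|_{p,\theta}\le C$ and all the operators $RD^\delta$ have norm at
most $1/2$ on ${\cal H}_{p,\theta}$. By (\ref{key}), $RD^\delta$ converges in operator norm as
$\delta=2^{-n}\downarrow0$, with an error at most $Cn^{-1/2}$. Hence $f^T_\delta=\sum_{i\ge0}(RD^\delta)^iR\varphi$
converges in ${\cal H}_{p,\theta}$. For $T<\infty$ the limit is the Neumann series of (\ref{volterra}), which is $f^T$.
For $T=\infty$ we call it $f^\infty$. In both cases
\begin{equation}\label{unif}
\|f^T-f^T_\delta\|_{p,\theta}\le Cn^{-1/2}.
\end{equation}

Now fix $\delta$. Call a sequence of functions indexed by $T$ \emph{good} if it converges locally uniformly to a
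continuous function vanishing at $0$. By Lemma \ref{L:renewal}, $R\varphi$ is good. The operators $R$ map good
sequences to good sequences and commute with the limit, as one sees by approximating the limit by $C^1$ functions and
integrating by parts. Almost surely the same is true of $D^\delta$, because $D^T\to D^\infty$ uniformly on compact
subsets of $\{t-s\ge\delta\}$. On a bounded interval, the series for $f^T_\delta$ has a fixed finite number of nonzero
terms, each bounded by a deterministic constant. Thus $f^T_\delta\to f^\infty_\delta$ in $L^p(\Omega\times[0,t])$, and
(\ref{unif}) completes the proof.
\qed

\noindent{\bf Proof of Theorem \ref{T:limit}.} Take $\zeta=0$ and $\varphi=1$. The first assertion follows from
Proposition \ref{P:conv} and $f^T\ge0$. By Duhamel's formula, $f^T(t)=\gamma u(Tt,Y_{Tt})$, and with
$x_T=\lfloor\sqrt Tx\rfloor/\sqrt T$,
\[
u(Tt,\sqrt Tx_T)=1+\int_0^tf^T(s)\,P_{t-s}(x_T-Y^T_s)\,ds .
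\]
Almost surely $W_t\ne x$. On this event, by Lemma \ref{L:kernel}, the second factor of the integrand is bounded
uniformly in $s$ and in large $T$, and it converges to $g_{t-s}(x-W_s)$ for $s<t$. Since $f^T\to f^\infty$ in
$L^1(\Omega\times[0,t])$, the integral converges in probability.
\qed

\section{Proof of Theorem \ref{T:lyap}}\label{S4}

We bound $T\lambda_p$ from both sides by quantities that involve only a bounded interval of rescaled time, and pass to
the limit in these. Unless stated otherwise, $\zeta=0$, so that $T\lambda_p=\lambda_p/\lambda_1$. We extend $Y$ to
negative times, with stationary independent increments.

For $T<\infty$ and $\gamma>0$, give a configuration $t_0<\dots<t_n$, $n\ge0$, the weight
$\gamma^{n+1}\prod_iK(t_{i-1},t_i)\,dt_0\cdots dt_n$. Let $G$ be the image of this measure under the map to
$(t_0,t_n)$. Put
\[
M(I)=G(I\times I),\qquad M_t=M([0,t]),\qquad M'_n=G([0,1]\times[n-1,n]).
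\]
For an interval $I$, $M(I)$ depends only on the increments of $Y^T$ in $I$. We have $M_t=\int_0^tf^T$ with
$\varphi=1$, and $M_n'=\int_{n-1}^nf^T$ with $\varphi=1_{[0,1]}$. By Proposition \ref{P:conv}, these variables converge
in every $L^p$ to limits $M_t^\infty$ and $M_n'^\infty$, whose laws depend only on $A$ and $B$, and
\begin{equation}\label{Mbound}
\|M^\infty_t\|_p\le C_pe^{C_pt}.
\end{equation}

\step{Upper bound.} Let $w(r)=1+r^{-1/2}$. By (\ref{upperP}), there is $C_0\ge1$ such that
$K(s,t)\le C_0w(b-s)w(t-b)$ whenever $s<b<t$. Put
\[
S(b,b')=1+C_0\int_{[b,b']^2}w(s-b)\,w(b'-t)\,G(ds,dt),\qquad H(I)=1+9C_0M(I),\qquad H_n=H([0,n]).
\]
Let $b<b'<b''$. A configuration in $[b,b'']$ either lies on one side of $b'$ or splits at the gap containing $b'$. As
$w$ is decreasing, this gives $S(b,b'')\le S(b,b')S(b',b'')$.

Let $n\ge2$ and $N\ge1$. Choose independent uniform points $b_0<b_1<\cdots$, one in each of the intervals $[in-1,in]$
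and $[in,in+1]$, $0\le i\le N$. Then $\log(1+M_{Nn})\le\sum_j\log S(b_j,b_{j+1})$. Average over the points, using
Jensen's inequality and $\int_0^1w=3$. The result is
\[
1+M_{Nn}\le\prod_{i=0}^{N-1}H([in,in+n])\ \prod_{i=0}^NH([in-1,in+1]).
\]
Each of the two products has i.i.d.\ factors, and $Z_{Tt}\le1+TM_t$ by (\ref{expand}). H\"older's inequality for $p>0$
and the law of large numbers for $p=0$ now give
\begin{equation}\label{up}
\limsup_{T\to\infty}T\lambda_p\le\frac1n\big(\log\|H^\infty_n\|_{p'}+\log\|H^\infty_2\|_{p''}\big).
\end{equation}
Here $1/p=1/p'+1/p''$ if $p>0$. If $p=0$, then $p'=p''=0$ and $\log\|V\|_0$ means $\E\log V$. We define
\begin{equation}\label{Lambda}
\Lambda_p=\limsup_{n\to\infty}\frac1n\log\|1+M^\infty_n\|_p .
\end{equation}
This is nondecreasing in $p$, and finite by (\ref{Mbound}). The function $p\mapsto p\Lambda_p$ is convex on
$[0,\infty)$, so $\Lambda_p$ is continuous for $p>0$. Letting $n\to\infty$ in (\ref{up}), and then $p'\downarrow p$ if
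$p>0$, we obtain $\limsup_TT\lambda_p\le\Lambda_p$.

\step{Lower bound for $p=0$.} Let $n\ge2$, and consider the blocks $I_i=[i(n+1)-n,\,i(n+1)]$, $i\ge0$, which are
separated by gaps of length $1$. Put
\[
\xi_i=\sup\Big\{\frac{|Y^T_t-Y^T_s|^2}{t-s}:\ s\in I_{i-1},\ t\in I_i\Big\}.
\]
This sequence is stationary and $1$-dependent. We have $\xi_1\le4\sup_{|r|\le n+1}|Y^T_r|^2/(1\vee|r|)$, so Doob's
inequality on dyadic ranges of $r$ gives $\E\xi_1\le C\log n$. Let $s\in I_i$ and $t\in I_j$ with $i<j$. By
Cauchy--Schwarz, $|Y^T_t-Y^T_s|^2/(t-s)\le\xi_{i+1}+\dots+\xi_j$. Then (\ref{lowerP}) gives
\[
-\log K(s,t)\le C\sum_{i<l\le j}(\log n+\xi_l).
\]
In (\ref{expand}), keep only the configurations that visit every block $I_i$, $1\le i\le N$, with $M(I_i)>1$, and have
no points elsewhere. This yields
\[
\log Z_{TN(n+1)}\ge\sum_{i=1}^N\big(\log^+M(I_i)-C\log n-C\xi_i\big).
\]
Therefore
\begin{equation}\label{low}
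T\lambda_0(\gamma)\ge\frac{\E\log^+M_n-C\log n}{n+1}.
\end{equation}
We stress that (\ref{low}) holds for all $\gamma>0$ and $T\ge1$, with the same $C$. Taking $\zeta=0$, and letting
$T\to\infty$ and then $n\to\infty$, we get $\liminf_TT\lambda_0\ge\Lambda_0$. Thus $\lambda_0/\lambda_1\to\Lambda_0$.

\step{Positivity.} For real $\zeta$, let $m_\zeta$ be the limit of $M_2$ at the coupling
$\gamma_\zeta=1/(\ell_T+\zeta)$. For $T<\infty$, $M_2$ is a power series in $\gamma$ with nonnegative coefficients, so
$\log M_2$ is convex in $\log\gamma$. Since $\log\gamma_\zeta=-\log\ell_T-\zeta/\ell_T+O(\ell_T^{-2})$, we obtain in the
limit
\[
m_0^{\,j+1}\le m_{-j}\,m_1^{\,j}\qquad\text{a.s., for all }j\in\N .
\]
The mean $\E m_\zeta=\int_0^2R^\infty_\zeta[0,t]\,dt$ is strictly decreasing in $\zeta$, so the event $\{m_0>m_1\}$ has
positive probability. On this event $m_{-j}\to\infty$. Hence $\E\log^+m_{-j}\to\infty$, and by (\ref{low}) with $n=2$
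we can fix $j$ such that $T\lambda_0(\gamma_{-j})\ge1$ for large $T$. On the other hand, $T\lambda_1(\gamma_{-j})$ is
the root of $F^T(z)=j$, which tends to $e^{j/\alpha}$. Thus $\Lambda_0\ge e^{-j/\alpha}>0$.

\step{Lower bound for $p>0$.} Splitting $[0,n]^2$ into unit squares gives
$\E M_n^p\le n^{2p+2}\max_{j\le n}\E(M_j')^p$, and this passes to the limit. Since $\Lambda_p>0$, it follows that
$\limsup_nn^{-1}\log\|M_n'^\infty\|_p\ge\Lambda_p$. Let $b=n^{2/3}$, and let $E_n$ be the event that $Y^T$ has
oscillation less than $b$ on both $[0,1]$ and $[n-1,n]$. For $T=\infty$ we have $\P(E_n^c)\le Ce^{-cn^{4/3}}$. So by
Cauchy--Schwarz and (\ref{Mbound}),
\begin{equation}\label{trunc}
\limsup_{n\to\infty}\frac1n\log\|M_n'^\infty1_{E_n}\|_p\ge\Lambda_p .
\end{equation}
Divide time into periods, each consisting of a buffer of length $b$ followed by a block of length $n$. In
(\ref{expand}), keep the configurations that avoid the buffers and visit the first and the last unit interval of every
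block. Restrict $Y^T$ so that the translate of $E_n$ occurs in each block and the increment over each buffer has norm
at most $b$. For large $n$, the latter condition has probability at least $1/2$ per buffer. By (\ref{lowerP}), each
factor $K$ that crosses a buffer is then at least $e^{-Cb}$. Independence gives
\[
T\lambda_p\ge\frac{\log\|M_n'1_{E_n}\|_p-Cb-p^{-1}\log2}{n+b}.
\]
Fatou's lemma and (\ref{trunc}) show that $\liminf_TT\lambda_p\ge\Lambda_p$. Thus $\lambda_p/\lambda_1\to\Lambda_p$ for
all $p\ge0$, and in particular $\Lambda_1=1$.

\step{Strict inequalities.} We combine a fractional moment with a change of measure, in the spirit of \cite{BS10}. The
point is that weighting by $M_n^\infty$ changes the large scale covariance of $W$ from $B$ to $\Sigma$.

Fix $N$ and $\eta_1,\dots,\eta_N\in\R^2$. Cut $[0,n]$ into $N$ equal parts, and let $\eta(t)=\eta_l/\sqrt n$ on the
$l$-th part. A configuration cuts $[0,n]$ into its gaps and two end intervals. For $T<\infty$ and any of these intervals
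$I=[s,t]$, put
\[
\phi(I)=\E\Big[\frac{K(s,t)}{k(t-s)}\,e^{i\int_I\eta\cdot dY^T}\Big],\qquad
\phi_\Sigma(I)=\exp\Big(-\frac12\int_I\eta\cdot\Sigma\eta\,dt\Big),
\]
where the ratio $K/k$ is omitted for the end intervals. Both numbers have modulus at most $1$. Since $K\le Ck$, they
differ by at most $C(|I|/n)^{1/2}$. Write $\nu(t)=R_0[0,t]$. Using the independence of the increments and replacing
$\phi$ by $\phi_\Sigma$ one interval at a time, we get
\begin{align*}
&\Big|\E\big[M_ne^{i\int_0^n\eta\cdot dY^T}\big]-\phi_\Sigma([0,n])\,\E M_n\Big|\\
&\qquad\le\iint_{0<s<t<n}\nu(s)\,k(t-s)\,|\phi-\phi_\Sigma|([s,t])\,\nu(n-t)\,ds\,dt
+C\int_0^n\Big(\frac sn\Big)^{1/2}\nu(n-s)\,ds .
\end{align*}
Let $T\to\infty$. By (\ref{bridge}) and dominated convergence, only the gaps that contain one of the $N-1$ cut points
survive in the double integral. By (\ref{nu}), the upper limit of the right side is at most $Cn^{-1/2}e^n$, while
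$\E M_n^\infty\sim e^n/\alpha$.

Consider the vector of the increments of $n^{-1/2}W$ over the $N$ parts. Under $\P$, its components are i.i.d.\ centered
Gaussian with covariance $B/N$. We have just shown that under the probability ${\mathbb Q}_n$ with density
$M^\infty_n/\E M^\infty_n$, its law converges as $n\to\infty$ to the same law with $\Sigma$ in place of $B$. Note that
$\Sigma\ne B$. Given $\eps>0$, take $N$ large, and let $O$ be the event that the sum of the tensor squares of the
components lies in a small open neighborhood of $\Sigma$. By the law of large numbers, $\P(O)\le\eps$, and
${\mathbb Q}_n(O^c)\le\eps$ for large $n$. Cauchy--Schwarz on $O$ and on $O^c$ gives
$\E\sqrt{M_n^\infty}\le2\sqrt{\eps\,\E M_n^\infty}$. Hence $\|H_n^\infty\|_{1/2}=o(e^n)$.

Now (\ref{up}), with $p=1/4$, $p'=p''=1/2$ and $n$ large, shows that $\Lambda_0\le\Lambda_{1/4}<1$. Finally, suppose
that $\Lambda_p=\Lambda_{\bar p}$ with $0<p<\bar p$ and $\bar p\ge1$. The convex function $s\mapsto s\Lambda_s$ is then
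linear on $[0,\bar p]$, which contradicts $\Lambda_{1/4}<\Lambda_1$. This completes the proof of Theorem \ref{T:lyap}.
\qed

\noindent{\bf Remark.} Theorem \ref{T:lyap} also holds on $\Z$, where $\lambda_1\sim\gamma^2/(2(A+B))$. There one takes
$P_r(x)=\sqrt T\,\P(X_{Tr}=\sqrt Tx)$, and $\gamma$ is replaced by $\gamma\sqrt T$ in (\ref{expand}), in $R_0$ and in
$G$. This coupling has a finite limit, and $K(s,t)\le C(t-s)^{-1/2}$ is integrable. The series for $M_n$ and $M_n'$
therefore converge term by term, with a deterministic bound $Ce^{Cn}$, and this replaces Proposition \ref{P:conv}. The
arguments of this section then apply with two changes. The estimate $\nu(t)\asymp e^t$ comes from the renewal theorem.
Positivity follows from (\ref{low}) and $M_2\ge2\gamma\sqrt T$, on taking $\gamma\sqrt T$ equal to a large constant.

\section{Proof of Theorem \ref{T:high}}

The convex cone generated by the matrices $x\otimes x$, $x\in\Z^2$, is dense in the positive semidefinite matrices, so
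it contains all positive definite ones. Applying this to $A$ and $B$ minus a small multiple of the identity, we find
symmetric irreducible finite range walks with covariances $A$ and $B$. By Theorem \ref{T:lyap}, we may assume that $X$
and $Y$ are such walks. Put $\alpha_X=1/(2\pi\sqrt{\det A})$. We must show that
$p\Lambda_p=p^{\alpha_X/\alpha+o(1)}$. Fix $\eps\in(0,1)$.

\step{Lower bound.} We confine $Y^T$ to a small ball, so that on all larger scales $X$ sees a static catalyst. Let
$\delta$ be small and $b=\log(1/\delta)$. Throughout this step, $T$ is large depending on $\delta$. Let
$I_i=[(i-1)\delta,i\delta]$, and let $O_i$ be the event that $Y^T$ has oscillation less than $b\sqrt\delta$ on $I_i$.
For $T=\infty$ we have $\P(O_1^c)\le Ce^{-cb^2}$, $\|M_\delta^\infty\|_2\le C$, and
$\E M_\delta^\infty\sim\delta/(\alpha b)$ by (\ref{nu}). Cauchy--Schwarz and Fatou's lemma therefore give
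\begin{equation}\label{blockmean}
\P(O_i)\ge\frac12,\qquad\E[M(I_i)\,|\,O_i]\ge(1-\eps)\frac\delta{\alpha b}.
\end{equation}

Any finite sequence of planar vectors of norm at most $1$ can be given signs so that all partial sums have norm at most
$2$ (see \cite{DH47}). To see this, keep the vectors seen so far in at most two groups, each with fixed relative signs
and a sum of norm at most $1$. A new vector forms a third group. Up to sign, two of the three sums make an angle of at
least $2\pi/3$, and these two groups can be merged.

Let $O=O_1\cap\dots\cap O_N$, and let $O'$ be the part of $O$ on which $|Y^T_t|\le3b\sqrt\delta$ for all
$t\le N\delta$. Reversing the sign of the increments of $Y^T$ on any of the blocks preserves $\P$, the event $O$ and all
the $M(I_i)$. Every path in $O$ is mapped into $O'$ by one of the $2^N$ sign choices. So for any nonnegative function
$\Phi$ of $M(I_1),\dots,M(I_N)$ and any $p\ge1$,
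\begin{equation}\label{flip}
\E[\Phi^p1_{O'}]\ge2^{-N}\E[\Phi^p1_O]\ge4^{-N}\,\E[\Phi\,|\,O]^p .
\end{equation}

On $O'$, Lemma \ref{L:kernel} gives $K(s,t)\ge(1-\eps)\alpha_X/(j\delta)$ for $s,t\in[0,N\delta]$ with $s\in I_i$,
$t\in I_{i+j}$ and $j\ge b^3$. Let $\sigma=(1-\eps)^{-3}\alpha/\alpha_X$ and $n=\lfloor N\delta^\sigma\rfloor$. By
(\ref{expand}), on $O'$ we have
\[
Z_{TN\delta}\ge\Phi:=\sum_{b^3\le j_1,\dots,j_n\le\delta^{-\sigma}}\ \prod_{l=1}^n
\frac{(1-\eps)\alpha_X}{j_l\,\delta}\,M(I_{j_1+\dots+j_l}).
\]
The blocks are independent given $O$, and $\sum_{b^3\le j\le\delta^{-\sigma}}1/j\sim\sigma b$. Thus (\ref{blockmean})
gives $\E[\Phi\,|\,O]\ge(1+\eps)^n$ for small $\delta$. By (\ref{flip}), letting $N\to\infty$ and then $T\to\infty$,
\[
\Lambda_p\ge\frac1\delta\Big(\delta^\sigma\log(1+\eps)-\frac{\log4}p\Big).
\]
For large $p$, choose $\delta$ so that $\delta^\sigma\log(1+\eps)=2\log4/p$. Then $p\Lambda_p\ge c_\eps p^{1/\sigma}$,
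which is the required bound since $\eps$ is arbitrary.

\step{Upper bound.} By monotonicity, we may assume that $p\ge2$ is an integer. We work on the unscaled lattice. Let
$X^1,\dots,X^p$ be independent copies of $X$, and let $-{\cal K}$ be the generator of the symmetric walk
$(X^i-Y)_{i\le p}$. In Fourier variables, ${\cal K}$ is multiplication by $\sum_ie_i+\psi_Y(\sum_i\eta_i)$, where
$e_i=\psi_X(\eta_i)\ge0$ and $\psi_Y\ge0$ is the exponent of $Y$. Let $\tau_i$ restrict a function on $(\Z^2)^p$ to
$\{x_i=0\}$, and put ${\cal V}=\sum_i\tau_i^*\tau_i$.

If $\gamma{\cal V}\le{\cal K}+E$ on $\ell^2$ for some $E>0$, then $p\lambda_p\le E$. Indeed,
$\E Z_t^p=(e^{t(\gamma{\cal V}-{\cal K})}1)(0)$, and replacing $1$ by the indicator of a centered box of side $t^2$
causes a superexponentially small error. The operator inequality holds if $(\tau_i({\cal K}+E)^{-1}\tau_j^*)_{i,j}$ has
norm at most $1/\gamma$. With normalized Lebesgue measure on the torus, this means that
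\begin{equation}\label{BS}
\int\frac{|\sum_i\phi_i|^2}{E+\sum_ie_i+\psi_Y(\sum_i\eta_i)}\,d\eta_1\cdots d\eta_p\le\ell_T\sum_i\int|\phi_i|^2
\end{equation}
for all functions $\phi_i$ such that $\phi_i$ does not depend on $\eta_i$. We verify (\ref{BS}) by a Schur test, as is
done for fermions in \cite{MS17,GL18}, but with a different weight.

Put $S_i=E+\sum_{l\ne i}e_l$ and $S_{ij}=S_i-e_j$. By Parseval's identity,
$\int e^{-t\psi_X(\eta)-t\psi_Y(\eta+\eta')}d\eta\le q_t$ for every $\eta'$. So the $i$-th diagonal term of (\ref{BS})
is at most $\int|\phi_i|^2\ell_{1/S_i}$. For $i\ne j$, we drop $\psi_Y$ and use
\[
2|\phi_i\phi_j|\le|\phi_i|^2\frac{h(e_j)}{h(e_i)}+|\phi_j|^2\frac{h(e_i)}{h(e_j)},\qquad
h(e)=\frac{e+\eps S_{ij}/p}{\sqrt{1+e/S_{ij}}},\qquad
\frac1{h(e)}\le\frac{1_{\{e\le S_{ij}\}}}{e+\eps S_{ij}/p}+\frac2{\sqrt{eS_{ij}}}.
\]
Let $\vartheta(S)=\sup_{0<e\le S}e^{-1}\int1_{\{\psi_X\le e\}}d\eta$. This function is nondecreasing and bounded, and
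it tends to $\alpha_X$ as $S\downarrow0$. The $d\eta$ integral of a nonincreasing function of $e=\psi_X(\eta)$ supported
in $[0,S]$ is at most $\vartheta(S)$ times its $de$ integral, also for $S=\infty$. Hence
\[
\int\frac{d\eta_i}{(S_i+e_i)\,h(e_i)}\le\frac1{S_i}\Big(\vartheta(S_i)\log(1+p/\eps)+C\sqrt{S_i/S_{ij}}\Big).
\]
Multiply by $h(e_j)\le(e_j+\eps S_i/p)\sqrt{S_{ij}/S_i}$ and sum over $j\ne i$. We find that the off-diagonal terms of
(\ref{BS}) add up to at most
\[
\sum_i\int|\phi_i|^2\big((1+\eps)\vartheta(S_i)\log p+C_\eps\big),
\]
where $C_\eps$ does not depend on $p$. Since $\ell_T-\ell_{1/S}=F^T(TS)$, (\ref{BS}) holds as soon as
\begin{equation}\label{suff}
F^T(TS)\ge(1+\eps)\vartheta(S)\log p+C_\eps\qquad\text{for all }S\ge E .
\end{equation}
Take $E=z/T$, where $\alpha\log z=(1+\eps)^2\alpha_X\log p+C_\eps+1$, and choose $S_*>0$ with
$\vartheta(S_*)\le(1+\eps)\alpha_X$. For large $T$, (\ref{suff}) holds on $[E,S_*]$ because $F^T$ is increasing and
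$F^T(z)\to\alpha\log z$. It holds on $[S_*,\infty)$ because $F^T(TS_*)\to\infty$. Thus
$p\Lambda_p\le z=C'_\eps\,p^{(1+\eps)^2\alpha_X/\alpha}$.
\qed

\section{Proof of Theorem \ref{T:tail}}

We call the time parameter $T$ and write $\ell=\ell_T$, so that $\alpha x_T/\ell^2\to a$. Put
\[
h_t(x)=e^{x/\ell}\,\P^X(L_{Tt}>x)\quad(x\ge0),\qquad h_t(x)=1\quad(x<0).
\]
When $a=0$, we allow $x_T$ to be negative. We first compute averages of $h_t$, and then recover its fluctuation from
complex couplings by Fourier inversion.

\step{Averages.} Let $z\ge1$ and $\eta\in\R^2$, and put $\beta=\eta\cdot\Sigma\eta/2$, $\beta'=\eta\cdot B\eta/2$ and
\[
\hat k=\int_0^\infty e^{-zr}\,\E\big[K(0,r)e^{i\eta\cdot Y^T_r}\big]dr .
\]
The expectation here differs from $k(r)$ by at most $Cr^{-1/2}$. By (\ref{bridge}) and dominated convergence,
$\hat k=\ell-\alpha\log(z+\beta)+o(1)$. For $|\gamma|<1/\ell$, (\ref{expand}) gives
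\[
\int_0^\infty e^{-zt}\,\E\big[e^{i\eta\cdot Y^T_t+\gamma L_{Tt}}\big]dt
=\frac1{z+T\psi_Y(\eta/\sqrt T)}\cdot\frac1{1-\gamma\hat k}.
\]
For large $T$, the last factor is the moment generating function of $\hat k^{-1}e^{-x/\hat k}dx$ on $[0,\infty)$. By
uniqueness of Laplace transforms, for $x_T\ge0$,
\begin{equation}\label{laplace}
\int_0^\infty e^{-zt}\,\E\big[e^{i\eta\cdot Y^T_t}h_t(x_T)\big]dt
=\frac{e^{x_T/\ell-x_T/\hat k}}{z+T\psi_Y(\eta/\sqrt T)}\ \longrightarrow\ \frac{(z+\beta)^{-a}}{z+\beta'}.
\end{equation}
Take $\eta=0$, and note that $h_t$ is nondecreasing in $t$. The identity at $z=1$ and the continuity theorem give,
respectively,
\begin{equation}\label{mean}
\E h_t(x)\le e^t\quad\text{for all }x,\qquad\quad\E h_t(x_T)\to\frac{t^a}{\Gamma(1+a)}\quad\text{for }t>0 .
\end{equation}
Both statements are trivially true for negative arguments.

\step{Complex couplings.} Fix $N\ge1$. For real $v$ with $|v|\le N\ell$, let $f_v$ solve (\ref{volterra}) with
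$\varphi=1$ and
\[
\gamma=\frac1\ell+\frac{iv}{\ell^2},\qquad\text{that is,}\qquad\zeta=\frac{-iv}{1+iv/\ell}.
\]
Then $|\zeta|\le|v|\le(1+N^2)|\Im\zeta|$, so $|y+\zeta|\ge c_N(y+|v|)$ for all $y\ge0$. By (\ref{Fbounds}), condition
(\ref{hyp}) holds with $b=|v|$ and with $c_1$ depending only on $N$, provided that $\theta$ is large and
$T\ge\theta$.

The integrability condition of Lemma \ref{L:key} follows from the Paley--Wiener theorem \cite[Ch.~2]{GLS90}. This
states that if $\phi\in L^1[0,\infty)$ has a Laplace transform that omits the value $1$ on the closed right half plane,
then $\sum_{n\ge1}\phi^{*n}\in L^1[0,\infty)$. We apply it to $\phi(r)=\gamma e^{-\theta r}k(r)$, using (\ref{hyp}).

Fix $\theta$, depending on $N$, so that the factor in (\ref{key}) is at most $1/2$ for $p=2$. By Plancherel's theorem
and (\ref{hyp}), $\|f_v\|_{2,\theta}\le2\|R_\zeta*1\|_{2,\theta}\le C_N/(1+|v|)$. Since
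$f_v-\E f_v=R_\zeta*Df_v$, a second application of (\ref{key}) gives
\begin{equation}\label{decay}
\|f_v-\E f_v\|_{2,\theta}\le C_N(1+|v|)^{-3/2}.
\end{equation}
For fixed $v$ we have $\zeta\to-iv$. By Proposition \ref{P:conv}, $f_v$ converges in $L^2(\Omega\times[1,2])$ to a limit
$f_v^\infty$.

\step{Fourier inversion.} Let $\bar h_t$ be $h_t-\E h_t$, evaluated at the reversed path
$s\mapsto Y_{Tt}-Y_{(Tt-s)-}$, which has the law of $Y$ on $[0,Tt]$. By (\ref{expand}), $f_v(t)/\gamma$ is the
partition function $Z_{Tt}$ of the reversed path. Since $\int_0^\infty e^{\gamma x}\P^X(L_{Tt}>x)dx=(Z_{Tt}-1)/\gamma$,
we get
\[
\int e^{ivx/\ell^2}\,\bar h_t(x)\,dx=\gamma^{-2}\big(f_v(t)-\E f_v(t)\big).
\]
Let ${\cal F}$ be the probability density with Fourier transform $(1-|\cdot|)_+$. Then
\begin{equation}\label{inv}
\int{\cal F}(y)\,\bar h_t\Big(x_T-\frac{y\ell}N\Big)dy
=\frac1{2\pi}\int e^{-ivx_T/\ell^2}\Big(1-\frac{|v|}{N\ell}\Big)_+\frac{f_v(t)-\E f_v(t)}{(1+iv/\ell)^2}\,dv .
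\end{equation}
By (\ref{decay}) and dominated convergence, the right side converges in $L^2(\Omega\times[1,2])$ to
\[
\Xi_t(a)=\frac1{2\pi}\int e^{-iva/\alpha}\big(f_v^\infty(t)-\E f_v^\infty(t)\big)dv ,
\]
which does not depend on $N$.

To remove the smoothing, observe that $h_t(x')\le e^{(x'-x)/\ell}h_t(x)$ for $x<x'$. Combining this with (\ref{mean})
and the inequality $\E|V|\le2\E V_++|\E V|$, we find for fixed $y$ and $t\in[1,2]$
\[
\limsup_{T\to\infty}\E\big|h_t(x_T-y\ell/N)-h_t(x_T)\big|\le C\min(1,|y|/N),
\]
with an absolute constant $C$. These expectations are at most $2e^2$. So as $T\to\infty$ and then $N\to\infty$, the
distance in $L^1(\Omega\times[1,2])$ between $\bar h_t(x_T)$ and the left side of (\ref{inv}) tends to $0$. Therefore
$\bar h_t(x_T)\to\Xi_t(a)$ in that space. The choice $x_T=-1$ shows that $\Xi_t(0)=0$.

\step{Conclusion.} Let $\tau$ be uniform on $[1,1+\eps]$ and independent of everything else. We have shown that the law
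of $h_\tau(x_T)$ converges in the $L^1$ Wasserstein distance to that of $\Xi_\tau(a)+\tau^a/\Gamma(1+a)$. By
monotonicity in $t$ and (\ref{mean}),
\[
\limsup_{T\to\infty}\E|h_\tau(x_T)-h_1(x_T)|\le\frac{(1+\eps)^a-1}{\Gamma(1+a)}.
\]
As $\eps$ is arbitrary, the laws of $h_1(x_T)$ form a Cauchy sequence for this distance. Their limit, the law of $V_a$,
depends only on $a$, $A$ and $B$. It has mean $1/\Gamma(1+a)$, and $V_0=1$.

Suppose finally that $V_a$ is constant. The convergence just proved, applied at time $Tt$, then gives
$\E|h_t(x_T)-\E h_t(x_T)|\to0$ for every $t>0$. By (\ref{mean}), for $z>1$ the left side of (\ref{laplace}) converges to
\[
\int_0^\infty e^{-(z+\beta')t}\frac{t^a}{\Gamma(1+a)}\,dt=\frac{(z+\beta')^{-a}}{z+\beta'}.
\]
Since $\beta<\beta'$ for $\eta\ne0$, this agrees with (\ref{laplace}) only if $a=0$.
\qed

\end{document}
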